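\documentclass{amsart}
\usepackage{amssymb,slashed}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{roughthm}{Theorem 1 (rough version)}
\newtheorem*{mainthm}{Theorem 1 (detailed version)}
\newtheorem*{maincor}{Corollary 1.1}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\G}{\mathcal G}
\newcommand{\GF}{\mathcal G^{\mathrm F}}
\newcommand{\Gl}{\mathcal G^{\mathrm{loc}}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ee}{\mathfrak e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ts}{t^\star}
\newcommand{\sn}{\slashed\nabla}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the relatively non-degenerate estimate]
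{A short proof of the relatively non-degenerate integrated decay estimate on subextremal Kerr--de~Sitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mavrogiannis's relatively non-degenerate integrated decay estimate for the Klein--Gordon equation on subextremal Kerr--de~Sitter. We start from the same Morawetz estimate, but need only its physical space form. Factoring a quartic makes the symbol of the commutation operator $\G$ explicit, and one pair of multipliers then treats all frequencies, superradiant or not. Neither Carter's separation nor a pseudodifferential calculus is used.

The inequality is obtained in its original form when $\G$ is quantised with a properly supported kernel. When $\G$ is a Fourier multiplier, it carries one more first order term. This term also arises in the original argument, and it does not affect exponential decay.
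\end{abstract}

\maketitle

\section{Introduction}

Consider the Kerr--de~Sitter metric with cosmological constant $\Lambda=3/l^2$,
\[
g=-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2
+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2
+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2,
\]
where $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1+a^2/l^2$, $\Delta_\theta=1+(a^2/l^2)\cos^2\theta$ and
\[
\Delta=(r^2+a^2)(1-r^2/l^2)-2Mr,\qquad M>0.
\]
We take the parameters to be subextremal: $\Delta$ has four real roots $\bar r_-<0\le r_-<r_+<\bar r_+$. Between the horizons $r=r_+$ and $r=\bar r_+$ we study
\begin{equation}\label{KG}
\Box_g\psi-\mu^2\psi=0,\qquad \mu\ge0,
\end{equation}
under the hypothesis of \cite{M1,M2}:
\begin{quote}
(MS) The pair $(a,M)$ can be joined to a pair $(0,M')$ by a curve of subextremal parameters along which Carter's radial equation is mode stable at real frequencies.
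\end{quote}

Because of trapping, a Morawetz estimate for \eqref{KG} has a bulk term weaker than the energy on its right hand side. Mavrogiannis \cite[Theorem 1]{M2} removes this mismatch by commuting with a first order operator $\G$, and so obtains an estimate which can be iterated to give exponential decay. The purpose of this paper is to give a simpler proof. As in \cite{M2}, the one external input is the Morawetz and boundedness theorem of \cite{M1}, and (MS) enters only there. No result of \cite{M2} is used.

\subsection{Previous works}

The commutator was introduced on Schwarzschild by Holzegel--Kauffman \cite{HK1}. It was carried over to Schwarzschild--de~Sitter in \cite{M0}, and to subextremal Kerr in \cite{HK2}. Its link with the hyperbolicity of the null geodesic flow is explained in \cite{HMV}; for related microlocal estimates see \cite{HV,Dy}. Petersen--Vasy \cite{PV} reduce exponential decay on subextremal Kerr--de~Sitter to mode stability by spectral methods. Hintz \cite{H} has now proved mode stability in the whole subextremal range for $\mu^2\le\sqrt2\,\Lambda$, so (MS) holds for these masses. We know of no proof of the estimate of \cite{M2} other than the original one.

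\subsection{The operator $\G$}

For modes $e^{-i\omega t+im\varphi}$ put
\begin{equation}\label{Klambda}
K=(r^2+a^2)\omega-a\Xi m,\qquad \lambda=\inf_{r_+<r<\bar r_+}\frac{K^2}{\Delta}.
\end{equation}
The operator of \cite{M2} is $\sqrt\Delta\,\partial_r+i\Op(g_2)$, where $g_2$ is a square root of $K^2/\Delta-\lambda$. We consider two quantisations, defined in Section~\ref{sec:G}. The first, $\GF$, is the Fourier multiplier used in \cite{M2}. The second, $\Gl$, has the same convolution kernel, smoothly truncated to time differences at most $1/4$. They agree, and are a vector field, if $a=0$ or on axisymmetric functions. The letter $\G$ stands for either of them.

\subsection{The time cut-offs and the energy density}

Let $(\ts,r,\theta,\varphi^\star)$ be the regular coordinates of Section~\ref{sec:prelim} and $Z$ their radial coordinate vector field. Write $\Sigma_\tau=\{\ts=\tau\}$, $D(\tau_1,\tau_2)=\{\tau_1\le\ts\le\tau_2\}$ and
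\begin{gather*}
W=\partial_t+\frac{a\Xi}{r^2+a^2}\partial_\varphi,\qquad
|\partial\psi|^2=|\partial_t\psi|^2+|Z\psi|^2+|\sn\psi|^2,\qquad
E(\tau)=\int_{\Sigma_\tau}|\partial\psi|^2+\mu^2|\psi|^2,\\
\E(\phi,\psi)=|\partial_t\phi|^2+\Delta|Z\phi|^2+|\sn\phi|^2+\mu^2|\phi|^2+|\partial\psi|^2+\mu^2|\psi|^2 .
\end{gather*}
Up to constants these are the energies of \cite{M2}. Fix a smooth non-decreasing function $\eta$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $T\ge3$ let $\tilde T=T^2-2T-1$ and
\[
\chi_+(\ts)=\eta\Big(\frac{\ts-\tau_1}{T}\Big)\eta\Big(\frac{\tau_1+T^2-\ts}{T}\Big),\qquad
\chi_-(\ts)=\chi_+(\ts+\tilde T),\qquad \G_\chi=\chi\G\chi .
\]

\subsection{The rough version of Theorem 1}

\begin{roughthm}
Assume \textup{(MS)}. Solutions of \eqref{KG}, normalised to have mean zero on $\Sigma_{\tau_1}$ if $\mu=0$, satisfy for $\G=\Gl$ and $\tau\ge\tau_1$
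\begin{multline}\label{main}
E(\tau)+\iint_{D(\tau_1+T,\infty)}\frac1\Delta|W\G_{\chi_+}\psi|^2+\E(\G_{\chi_+}\psi,\psi)\\
\le C\,E(\tau_1)+\frac{C}{T^2}\iint_{D(\tau_1,\tau_1+T)}\E(\G_{\chi_-}\psi,\psi),
\end{multline}
with $C$ independent of $T\geq3$. For $\G=\GF$ the same holds after adding to the right hand side
\begin{equation}\label{tail}
\frac{C}{T^2}\int_{\tau_1-\tilde T}^{\tau_1}E(s)\,ds .
\end{equation}
\end{roughthm}

Inequality \eqref{main} is that of the detailed version of \cite[Theorem 1]{M2}, with the same weights and the same power of $T$. Our statement departs from the printed one in three ways.

\begin{remark}[The sign of $g_2$]
For $am\ne0$, the symbol printed in \cite[Definition 5.2]{M2} is even in $(\omega,m)$. For $\G\Psi$ to vanish at the horizons, as is used throughout \cite{M2}, $\sqrt\Delta\,g_2$ must tend there to $\pm K$, which is odd. Otherwise $\G\Psi$ is of size $\Delta^{-1/2}$ and has infinite energy. We therefore multiply the printed symbol by $\sgn(am)$.
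\end{remark}

\begin{remark}[Constants]\label{rem:const}
If $\mu=0$, $\psi=1$ and $T\ge4$, the right hand side of \eqref{main} vanishes. The left hand side does not, unless $\G$ happens to annihilate $\ts$. Hence some normalisation is needed. For $T\geq4$ it can be dropped if the bulk integral is stopped at $\tau_1+T^2-T$, since both sides are then unchanged by adding a constant.
\end{remark}

\begin{remark}[The term \eqref{tail}]
In \cite{M2}, \eqref{main} is asserted for $\GF$ without \eqref{tail}. For non-axisymmetric solutions with $a\neq0$ we do not prove this, and we do not know whether it is true. In this respect our result is weaker than the printed statement.

As far as we can see, the argument of \cite{M2} also produces such a term. In \cite[Section 8.9]{M2} one passes from $\G(\chi_+^2\psi)$ to $\G_{\chi_-}\psi$ by commuting cut-offs through $\G$. The commutators act on $\chi_-\psi$, so they are bounded by the $H^1$ norm of $\chi_-\psi$, but only norms involving $\chi_+$ are recorded. Now $\chi_-$ reaches into the past of $\tau_1$, and energy can leave through the horizons, so the missing norm is not controlled by $E(\tau_1)$. The term is harmless: Corollary 1.1 below gives the exponential energy decay of \cite{M2} for both quantisations.
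\end{remark}

\subsection{Discussion of the proof}

We keep the scheme of \cite{HK1,M0,HK2,M2}: commute, take the imaginary and the real part of an energy identity, and close with a Hardy inequality. As in \cite{HK2}, we do not separate the variable $\theta$. Four steps are done differently from \cite{M2}.
\begin{enumerate}
\item The quartic $K^2-\lambda\Delta$ has a double root and no cubic term. Factoring it, as is customary for spherical photon orbits, gives every property of $g_2$ uniformly in the frequencies. This replaces the case analysis of critical points.
\item The two weights in \eqref{weights} work for all $(\omega,m)$. There is no separate superradiant estimate, no Dirac mass and no horizon flux. The idea of a multiplier vanishing at the corner of $g_2$ is from \cite{M2}, and \eqref{angular} plays the role of the observation of \cite{DRS} that superradiant frequencies are not trapped.
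\item The identity \eqref{hardyid} allows the Morawetz estimate to degenerate on a whole interval. In \cite{M2} the sharp degeneration, at a radius depending on the Carter frequency, is needed.
\item Cut-offs are commuted only with $\sqrt\Delta\,\G$, whose symbol is Lipschitz in $\omega$. Plancherel's theorem then replaces both the regularisation of $\G$ and the Coifman--Meyer estimate.
\end{enumerate}
At superradiant frequencies, our conjugated equation \eqref{ode} is the one in \cite[Section 4.1]{H}. A partial fraction computation related to \eqref{pf} appears in \cite[Section 2]{H}.

\section{Preliminaries}\label{sec:prelim}

We work on $\M=\mathbb R_{\ts}\times[r_+,\bar r_+]\times\mathbb S^2$, in the star coordinates $\ts=t+\bar t(r)$, $\varphi^\star=\varphi+\bar\varphi(r)$ of \cite{M1}. The leaves $\Sigma_\tau$ are spacelike. The functions $\Delta\bar t'$ and $\Delta\bar\varphi'$ are smooth on $[r_+,\bar r_+]$; they equal $r^2+a^2$ and $a\Xi$ at $r_+$, and $-(r^2+a^2)$ and $-a\Xi$ at $\bar r_+$. We reserve $\partial_r$ for the Boyer--Lindquist vector field, so that $\Delta\partial_r$ is smooth on $\M$.

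Integrals are taken with the product measure, which is comparable to the metric one, and $\sn$ is the gradient on the unit sphere. Functions may be complex valued. Those in $C_c^\infty(\M)$ are smooth up to the horizons and vanish for large $|\ts|$. Implicit constants depend only on $a,M,l,\mu$ and on the fixed choices of coordinates and cut-off profiles.

Let $P=\rho^2(\Box_g-\mu^2)$. For a function $\chi(\ts)$,
\begin{equation}\label{Pchi}
[P,\chi]=\chi'X+c_1\chi'+c_2\chi'',\qquad X=2\rho^2\nabla\ts .
\end{equation}
Here $X$ is a combination of $\partial_t,Z,\partial_\varphi$. Its coefficients, and $c_1,c_2$, are smooth, stationary and axisymmetric.

\section{The $(t,\varphi)$ Fourier projections}

Expand $\Psi\in C^\infty_c(\M)$ in $e^{-i\omega\ts}$ and in azimuthal modes $e^{im\varphi^\star}$. We regard each component $\hat\Psi$ as a function of $r$ with values in $L^2(\mathbb S^2)$, whose norm and inner product are written $|\cdot|$ and $\langle\cdot,\cdot\rangle$. Put
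\[
\xi=|\omega|+|am|,\qquad k=\Delta(\omega\bar t'-m\bar\varphi').
\]
Then $k(r_+)=K(r_+)$ and $k(\bar r_+)=-K(\bar r_+)$. On $\hat\Psi$ we have $(r^2+a^2)W=-iK$, $\Delta\partial_r=\Delta Z-ik$ and
\begin{equation}\label{Phat}
P=\frac{(\Delta Z-ik)^2+K^2}{\Delta}-Q-\mu^2\rho^2,
\end{equation}
where
\[
Q=-\frac1{\sin\theta}\partial_\theta\Delta_\theta\sin\theta\,\partial_\theta+\frac{(\Xi m-a\omega\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}
\]
is symmetric, non-negative and independent of $r$. From $\rho^2\omega=K+a(\Xi m-a\omega\sin^2\theta)$ we get $\omega^2|w|^2\lesssim K^2|w|^2+\langle Qw,w\rangle$ for every smooth $w$ in the $m$-th mode. Since $|am|\lesssim|K|+|\omega|$, it follows that at every $r$
\begin{equation}\label{angular}
\xi^2|w|^2+|\sn w|^2\lesssim K^2|w|^2+\langle Qw,w\rangle .
\end{equation}

\section{The Morawetz estimate of \cite{M1}}

\begin{theorem}[{\cite[Theorem 1]{M1}}]\label{thm:mor}
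Let $\psi$ be a smooth solution of \eqref{KG}. Assume \textup{(MS)}, or that $\psi$ is axisymmetric. There are an interval $[R^-,R^+]\subset(r_+,\bar r_+)$ and a weight $\zeta_{\rm trap}(r)\ge0$, bounded away from zero outside any neighbourhood of this interval, such that for $\tau\ge\tau_1$
\begin{gather*}
\iint_{D(\tau_1,\infty)}\mu^2|\psi|^2+|Z^\star\psi|^2+\zeta_{\rm trap}\big(|\partial_t\psi|^2+|\sn\psi|^2\big)\lesssim E(\tau_1),\\
E(\tau)\lesssim E(\tau_1),\qquad \int_{\Sigma_\tau}|\psi|^2\lesssim E(\tau_1)+\int_{\Sigma_{\tau_1}}|\psi|^2 .
\end{gather*}
Here $Z^\star$ interpolates between $\partial_r$, near $[R^-,R^+]$, and $Z$, near the horizons.
\end{theorem}

Fix $\delta>0$ such that $\{\Delta\le\delta\}$ does not meet $[R^-,R^+]$, and put
\[
\mathfrak M[\Psi]^2=\iint\mu^2|\Psi|^2+|\Delta\partial_r\Psi|^2+1_{\{\Delta\le\delta\}}|\partial\Psi|^2 .
\]
We use the first estimate only to bound this integral, taken for $\psi$ over $D(\tau_1,\infty)$, by $CE(\tau_1)$.

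\section{The operator $\G$}\label{sec:G}

\subsection{The symbol}

Let $\xi>0$. If $K$ has a zero in $[r_+,\bar r_+]$, call it $r_c$; it is unique, and $\lambda=0$. Otherwise let $r_c\in(r_+,\bar r_+)$ be a point where the infimum in \eqref{Klambda} is attained. Define
\[
h=\sgn(K)\,\sgn(r_c-r)\sqrt{K^2-\lambda\Delta},\qquad g_2=h/\sqrt\Delta .
\]
For $\xi=0$ set $h=0$. Primes on functions of $r$ denote $d/dr$.

\begin{proposition}\label{prop:h}
The following hold on $[r_+,\bar r_+]$, uniformly in $(\omega,m)$.
\begin{enumerate}
\item[(i)] $h=\sgn(K)(r_c-r)q$, where $q$ is smooth, $q\sim\xi$ and $|q'|+|q''|\lesssim\xi$. Moreover $h=k$ at both horizons.
\item[(ii)] For $r\ne r_c$, $\ \Gamma:=\sgn(K)(h\Delta'-2h'\Delta)\gtrsim|K|+\Delta\xi$.
\item[(iii)] $|h(\omega,m,r)-h(\tilde\omega,m,r)|\lesssim|\omega-\tilde\omega|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The quartic $R=K^2-\lambda\Delta$ has a double root at $r_c$. Its leading coefficient is $\alpha=\omega^2+\lambda/l^2$, its cubic coefficient is $0$, and its linear coefficient is $2M\lambda$. Hence
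\[
R=(r-r_c)^2q^2,\qquad q^2=\alpha(r+r_c)^2-M\lambda/r_c=\alpha(r-s_1)(r-s_2),
\]
with $s_1,s_2$ real. We have $\lambda\lesssim\xi^2$, and $K(r_c)^2=\lambda\Delta(r_c)$ gives $|am|\lesssim|\omega|+\sqrt\lambda$. So $\alpha\sim\xi^2$.

The roots of $\Delta$ sum to zero, so the midpoint $-r_c$ of $s_1,s_2$ lies in $(\bar r_-,r_-)$. At $\bar r_-$ and $r_-$ we have $R=K^2\ge0$. Therefore
\[
s_1,s_2\in[\bar r_-,r_-].
\]
This gives the bounds on $q$, and the uniqueness of $r_c$. Finally $h(r_+)=K(r_+)$ and $h(\bar r_+)=-K(\bar r_+)$ by definition.

(ii) Fix $r\in(r_+,\bar r_+)$ and let $p(s)=\frac{r_c-s}{r-s}=1+\frac{r_c-r}{r-s}$. Expanding $\Delta'/\Delta$ and $(q^2)'/q^2$ in partial fractions,
\begin{equation}\label{pf}
\frac{\Gamma}{q\Delta}=2+(r_c-r)\Big(\frac{\Delta'}{\Delta}-\frac{(q^2)'}{q^2}\Big)
=p(\bar r_-)+p(r_-)+p(r_+)+p(\bar r_+)-p(s_1)-p(s_2).
\end{equation}
The first four terms on the right are non-negative, and $p(\bar r_-),p(r_-)\gtrsim1$. If $r<r_c$, then $p(s_i)\le p(r_-)$, so the sum is at least
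\[
p(\bar r_-)+p(r_+)-p(r_-)\gtrsim1+\frac{r_c-r}{r-r_+}.
\]
If $r>r_c$, then $p(s_i)\le p(\bar r_-)\le1$, so the sum is at least
\[
p(r_-)+p(\bar r_+)-1\gtrsim1+\frac{r-r_c}{\bar r_+-r}.
\]
In both cases $\Gamma\gtrsim\xi(\Delta+|r-r_c|)$. Now let $r_h$ be the horizon nearer to $r$. Then $|r-r_h|\lesssim\Delta$ and $|K(r_h)|=|h(r_h)|\sim\xi|r_c-r_h|$. Since $|K'|\lesssim\xi$,
\begin{equation}\label{Kbound}
|K|\lesssim\xi(\Delta+|r-r_c|),
\end{equation}
and (ii) follows.

(iii) If $am=0$, then $h$ is linear in $\omega$. Let $am\ne0$. On the closed interval of those $\omega$ for which $K$ has a zero in $[r_+,\bar r_+]$, we have $h=-\sgn(am)|K|$, which is Lipschitz.

Outside this interval, $r_c$ is a non-degenerate minimum of $K^2/\Delta$ by (i). So $r_c,\lambda,h$ are smooth in $\omega$, and by \eqref{Kbound} at $r_c$,
\[
\partial_\omega\lambda=2(r_c^2+a^2)K(r_c)/\Delta(r_c)=O(\xi).
\]
Thus $\partial_\omega R=2(r^2+a^2)K-\Delta\,\partial_\omega\lambda$ is a polynomial in $r$ with coefficients $O(\xi)$ which vanishes at $r_c$. Hence $|\partial_\omega h|=|\partial_\omega R|/(2|h|)\lesssim1$.

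As $\omega$ approaches an endpoint of the interval from outside, $K(r_h)\to0$ at one horizon $r_h$. Then $r_c\to r_h$, because $|K(r_h)|\sim\xi|r_c-r_h|$, and $\lambda\lesssim\xi^2\Delta(r_c)\to0$ by \eqref{Kbound}. So $h$ is continuous there.
\end{proof}

\subsection{The two quantisations}

Let $\beta=h-k$, and let $\Op(\beta)$ multiply $\hat\Psi$ by $\beta$. Fix an even $\zeta\in C_c^\infty(-\frac14,\frac14)$ with $\zeta(0)=1$, and write $\zeta(t)=\int\hat\zeta(\nu)e^{i\nu t}d\nu$. Define
\[
A^{\rm F}=\Delta\partial_r+i\Op(h)=\Delta Z+i\Op(\beta),\qquad
A^{\rm loc}=\int\hat\zeta(\nu)\,e^{-i\nu\ts}A^{\rm F}e^{i\nu\ts}\,d\nu ,
\]
and $\G=\Delta^{-1/2}A$ in both cases. The kernel of $A^{\rm loc}$ is that of $A^{\rm F}$ multiplied by $\zeta$ of the time difference. So $\Gl\Psi$ at time $\tau$ depends only on $\Psi$ in $D(\tau-\frac14,\tau+\frac14)$. In terms of symbols, $\beta$ is replaced by its convolution with $\hat\zeta$ in $\omega$. When $am=0$, $\beta$ is affine in $\omega$ and this changes nothing.

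By Proposition~\ref{prop:h}, $\beta$ vanishes at both horizons and
\begin{equation}\label{beta}
|\beta|/\Delta+|\beta'|\lesssim|\omega|+|m|,\qquad|\partial_\omega\beta|\lesssim1 .
\end{equation}
The convolved symbol obeys the same bounds, and differs from $\beta$ by $O(1)$. With $\|\cdot\|$ the norm of $L^2(\M)$, Plancherel's theorem gives, for either $A$ and $\Phi\in C_c^\infty(\M)$,
\begin{gather}
\|\Delta^{-1}A\Phi\|+\|[A,X]\Phi\|\lesssim\|\partial\Phi\|,\label{A1}\\
\|[A,e^{i\nu\ts}]\Phi\|\lesssim|\nu|\,\|\Phi\|,\qquad\|(A^{\rm F}-A^{\rm loc})\Phi\|\lesssim\|\Phi\|.\label{A2}
\end{gather}
Differentiating $A\Phi=\sqrt\Delta\,\G\Phi$ gives the pointwise bound
\begin{equation}\label{A3}
|XA\Phi|^2\lesssim\E(\G\Phi,\Phi)+|\Delta^{-1}A\Phi|^2 .
\end{equation}

\section{The main Theorem}

\begin{mainthm}
Let $(a,M,l)$ be subextremal, let $\mu\ge0$, and assume \textup{(MS)}. There is a constant $C=C(a,M,l,\mu)$ with the following property. Let $T\ge3$ and $\tau\ge\tau_1$, and let $\psi$ be a smooth solution of \eqref{KG} on $D(\tau_1-\tilde T,\infty)$. If $\mu=0$, suppose that $\psi$ has mean zero on $\Sigma_{\tau_1}$. Then:
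\begin{enumerate}
\item[(a)] Inequality \eqref{main} holds for $\G=\Gl$. In particular it holds for $\G=\GF$ if $a=0$ or $\psi$ is axisymmetric.
\item[(b)] In general it holds for $\G=\GF$ with \eqref{tail} added to its right hand side.
\end{enumerate}
For axisymmetric $\psi$, \textup{(MS)} is not needed.
\end{mainthm}

A solution given only on $D(\tau_1-\tilde T,\tau_2)$ extends to the future by solving the Cauchy problem, so this case is included.

\begin{maincor}
Assume \textup{(MS)}, fix $T$ sufficiently large, and let $\chi_{\rm data}$ be $\chi_+$ with $\tau_1=0$. There are $C,c>0$ such that, for either $\G$, every smooth solution on $D(0,\infty)$ satisfies
\[
E(\tau)\le Ce^{-c\tau}\Big(E(0)+\iint_{D(0,T^2)}\E(\G_{\chi_{\rm data}}\psi,\psi)\Big),\qquad\tau\ge0 .
\]
\end{maincor}

\section{The fixed frequency estimate}

In this section $A=A^{\rm F}$, and $\|\cdot\|$ is the norm of $L^2([r_+,\bar r_+]\times\mathbb S^2)$. We do not use (MS). Let $\Psi\in C_c^\infty(\M)$, fix $(\omega,m)$ with $\xi>0$, and set
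\[
u=e^{i\Theta}\hat\Psi,\qquad f=e^{i\Theta}\widehat{P\Psi},\qquad\text{where }\Theta'=\beta/\Delta;\qquad w=u',\qquad v=\Delta w .
\]
The function $\beta/\Delta$ is continuous, and smooth up to the horizons except for a possible corner at a zero of $K$. So $u$ and $f$ are $C^1$ and piecewise smooth on $[r_+,\bar r_+]$, and $v$ vanishes at both ends.

This conjugation turns $A$ into $\Delta\,d/dr$, and $\Delta\partial_r$ into $\Delta\,d/dr-ih$. Since $K^2-h^2=\lambda\Delta$, formula \eqref{Phat} becomes
\begin{equation}\label{ode}
v'-2ihw-(Q-\lambda)u=f+(ih'+\mu^2\rho^2)u .
\end{equation}
Define $\ee(r)\ge0$ and $\mm\ge0$ by
\begin{gather*}
\ee^2=|v'|^2+K^2|w|^2+\Delta\langle Qw,w\rangle,\\
\mm^2=\mu^2\|u\|^2+\|v-ihu\|^2+\int_{\Delta\le\delta}\big(|w|^2+\xi^2|u|^2+|\sn u|^2\big)dr .
\end{gather*}
By \eqref{angular},
\begin{equation}\label{e}
\Delta\xi^2|w|^2+\Delta|\sn w|^2\lesssim\ee^2 .
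\end{equation}

\begin{theorem}\label{thm:ode}
Uniformly in $(\omega,m)$,
\[
\|\ee\|+\|w\|+\xi\|u\|+\|\sn u\|\lesssim\|f\|+\|\Delta f'\|+\mm .
\]
\end{theorem}

\begin{proof}
Let $\mathcal L=\|f\|+\|\Delta f'\|+\mm+\xi\|u\|$. The norms of $v=(v-ihu)+ihu$ and of the right hand side of \eqref{ode} are $O(\mathcal L)$. For $0<\epsilon<1$ to be chosen, put
\begin{equation}\label{weights}
\phi=\kappa K,\qquad z=\kappa+\Delta\kappa^2,\qquad\text{where }\kappa=\frac{1}{\epsilon+|K|/\xi}.
\end{equation}
Then $1\lesssim z\le C_\epsilon$ and $|z'|\le C_\epsilon$. Only constants written $C_\epsilon$ depend on $\epsilon$.

\smallskip\noindent\emph{Step 1: the real part.}
Pair \eqref{ode} with $(zv)'$, take real parts and integrate in $r$. Integrating by parts in the term with $Q-\lambda$, we find
\[
\int z\big(|v'|^2+\Delta\langle Qw,w\rangle\big)\le\int z\big(\lambda\Delta|w|^2+2|h||w||v'|\big)+C_\epsilon\mathcal L(\|\ee\|+\mathcal L).
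\]
The last term collects the right hand side of \eqref{ode} and the terms containing $z'v$. As $\lambda\Delta\le K^2$ and $|h|\le|K|$, this gives
\begin{equation}\label{real}
\int z\ee^2\le7\int zK^2|w|^2+C_\epsilon\mathcal L(\|\ee\|+\mathcal L).
\end{equation}

\smallskip\noindent\emph{Step 2: the imaginary part.}
Away from $r_c$, the derivative of \eqref{ode} is
\[
v''-2ihw'-3ih'w-(Q-\lambda+\mu^2\rho^2)w=G,\qquad G=f'+(ih''+2\mu^2r)u .
\]
Pairing with $v$ and taking imaginary parts,
\[
j'+\sgn(K)\,\Gamma|w|^2=\im\langle G,v\rangle,\qquad j=\im\langle v',v\rangle-h\Delta|w|^2 .
\]
The current $j$ vanishes at both horizons, and it can jump only where $\phi=0$. We may therefore multiply by $\phi$ and integrate:
\begin{equation}\label{imag}
\int\kappa|K|\,\Gamma|w|^2=\int\phi'j+\int\phi\im\langle G,v\rangle .
\end{equation}
The last integral is at most $C_\epsilon\|Kw\|\,\|\Delta G\|\le C_\epsilon\|\ee\|\mathcal L$. Next, $\phi'=\epsilon\kappa^2K'$ with $|K'|\lesssim\xi$, and $\xi|j|\lesssim\xi\Delta|w|\ee\lesssim\sqrt\Delta\,\ee^2$ by \eqref{e}. Since $\kappa\le1/\epsilon$ and $\kappa^{3/2}\sqrt\Delta\le z$,
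\[
|\phi'j|\lesssim\epsilon\kappa^2\sqrt\Delta\,\ee^2\le\sqrt\epsilon\,z\ee^2 .
\]
On the left, $\kappa|K|\le\xi$ and Proposition~\ref{prop:h}(ii) give
\[
zK^2\le\kappa|K|(|K|+\Delta\xi)\lesssim\kappa|K|\,\Gamma .
\]
Inserting \eqref{imag} in \eqref{real}, we obtain
\[
\int z\ee^2\le C\sqrt\epsilon\int z\ee^2+C_\epsilon\mathcal L(\|\ee\|+\mathcal L).
\]
Fix $\epsilon$ small. Then $\|\ee\|\lesssim\mathcal L$.

\smallskip\noindent\emph{Step 3: the first order terms.}
We have the identity
\begin{equation}\label{hardyid}
h\Delta\,(|u|^2)'=2\im\langle v,v-ihu\rangle .
\end{equation}
Let $\gamma=\min(1,\Delta/\delta)$. Integrating by parts, and using $|h|\sim\xi|r-r_c|$ and \eqref{hardyid},
\[
\xi^2\int\gamma|u|^2=-\xi^2\int(r-r_c)\big(\gamma'|u|^2+\gamma\,(|u|^2)'\big)\lesssim\mm^2+\xi\|v\|\,\mm .
\]
Since $\xi\|v\|\lesssim\|\ee\|$ by \eqref{e}, we get $\xi^2\|u\|^2\lesssim\mm^2+\|\ee\|\mm$. Together with $\|\ee\|\lesssim\mathcal L$, this proves the required bound for $\|\ee\|+\xi\|u\|$. Then $\|w\|\lesssim\mm+\|v\|\lesssim\mathcal L$. Finally, the same integration by parts with $\sn u$ in place of $\xi u$ gives $\|\sn u\|^2\lesssim\mm^2+\|\sn v\|\,\|\sn u\|$, and $\|\sn v\|\lesssim\|\ee\|$ by \eqref{e}.
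\end{proof}

\section{Proof of Theorem 1}

Now $\|\cdot\|$ is again the norm of $L^2(\M)$. All our quadratic quantities are invariant under $\partial_\varphi$, so the axisymmetric part of a function and the remainder can be treated separately. For the remainder, $|\Psi|\le|\partial_\varphi\Psi|$ in $L^2(\mathbb S^2)$.

\subsection{The spacetime estimate}

Put
\[
\N[\Psi]^2=\iint_\M\frac1\Delta|W\G\Psi|^2+\E(\G\Psi,\Psi).
\]
We note that multiplying $\G\Psi$ by a function $b(\ts)$ increases $\N[\Psi]$ at most by a factor $C(1+\|b\|_{C^1})$. Indeed $\|\Delta^{-1/2}\G\Psi\|\lesssim\|\partial\Psi\|$ by \eqref{A1}.

\begin{proposition}\label{prop:st}
For either quantisation and all $\Psi\in C_c^\infty(\M)$,
\[
\N[\Psi]\lesssim\|P\Psi\|+\|AP\Psi\|+\mathfrak M[\Psi].
\]
\end{proposition}

\begin{proof}
Let $\G=\GF$. Under the conjugation of Section 7,
\begin{gather*}
Z\Psi\leftrightarrow w-i\frac\beta\Delta u,\qquad \G\Psi\leftrightarrow\sqrt\Delta\,w,\qquad AP\Psi\leftrightarrow\Delta f',\\
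\frac{W\G\Psi}{\sqrt\Delta}\leftrightarrow\frac{-iKw}{r^2+a^2},\qquad
\sqrt\Delta\,Z\G\Psi\leftrightarrow v'-\tfrac12\Delta'w-i\beta w .
\end{gather*}
So the claim follows from Theorem~\ref{thm:ode}, \eqref{e}, \eqref{beta} and Plancherel's theorem.

For $\Gl$ we may assume that $\Psi$ has no axisymmetric part, so that $\|\Psi\|\lesssim\|\partial\Psi\|$. Let $\Psi_\nu=e^{i\nu\ts}\Psi$. By \eqref{Pchi},
\[
P\Psi_\nu=e^{i\nu\ts}\big(P\Psi+i\nu X\Psi+(i\nu c_1-\nu^2c_2)\Psi\big).
\]
By \eqref{A1} and \eqref{A3}, $\|A^{\rm F}X\Psi\|\lesssim\N^{\rm F}[\Psi]$. Applying the case just proved to $\Psi_\nu$, and using \eqref{A1} and \eqref{A2},
\[
\N^{\rm F}[\Psi_\nu]\lesssim(1+|\nu|)^3\big(\|P\Psi\|+\|A^{\rm F}P\Psi\|+\N^{\rm F}[\Psi]\big).
\]
Now $\Gl\Psi=\int\hat\zeta(\nu)e^{-i\nu\ts}\GF\Psi_\nu\,d\nu$, and $\hat\zeta$ decays rapidly. Hence
\[
\N^{\rm loc}[\Psi]\lesssim\|P\Psi\|+\|A^{\rm F}P\Psi\|+\mathfrak M[\Psi],
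\]
and \eqref{A2} lets us replace $A^{\rm F}$ by $A^{\rm loc}$.
\end{proof}

\subsection{Bounding the inhomogeneities}

Let $\psi$ be as in Theorem 1, with $\tau_1=0$. By Theorem~\ref{thm:mor}, and Poincar\'e's inequality if $\mu=0$,
\begin{equation}\label{bdd}
\int_{\Sigma_\tau}|\partial\psi|^2+|\psi|^2\lesssim E(0),\qquad\tau\ge0 .
\end{equation}
This bounds the first term of \eqref{main}. For a function $\sigma(\ts)$ put
\[
F_\sigma=\sigma X\psi+(c_1\sigma+c_2\sigma')\psi,\qquad S(\sigma)=\|F_\sigma\|^2+\|AF_\sigma\|^2 .
\]
By \eqref{Pchi}, $P(\chi\psi)=F_{\chi'}$.

\begin{lemma}\label{lem:ramp}
Let $\sigma$ be supported in an interval $I\subset[0,\infty)$ of length at most $T$, with $|\sigma|\lesssim T^{-1}$ and $|\sigma'|+|\sigma''|\lesssim T^{-2}$. If $\Phi\in C_c^\infty(\M)$ equals $\psi$ on $D(I)=\{\ts\in I\}$, then
\[
S(\sigma)\lesssim E(0)+\frac1{T^2}\iint_{D(I)}\E(\G\Phi,\Phi)+\frac1{T^2}\|\partial\Phi\|^2 .
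\]
\end{lemma}

\begin{proof}
By \eqref{A1} and \eqref{bdd}, everything except $\|A(\sigma X\psi)\|^2$ is $O(E(0))$. Write
\[
A(\sigma X\psi)=\sigma XA\Phi+\sigma[A,X]\Phi+[A,\sigma]X\Phi .
\]
The first two terms are handled by \eqref{A3} and \eqref{A1}. For the third, expand $\sigma$ as a Fourier integral. By \eqref{A2}, the operator norm of $[A,\sigma]$ is at most a constant times
\[
\int|\nu\hat\sigma(\nu)|\,d\nu\lesssim\|\sigma'\|_{L^2(\mathbb R)}+\|\sigma''\|_{L^2(\mathbb R)}\lesssim T^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:far}
Let $\sigma_L=\frac{d}{d\ts}\eta(2-\ts/L)$. Then $S(\sigma_L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:mor} to $\psi$, $\partial_t\psi$ and $\partial_\varphi\psi$. These functions and their first derivatives are bounded in $L^2(\Sigma_\tau)$ for $\tau\geq0$. By \eqref{Phat}, so is $Z(\Delta Z\psi)-Q_0\psi$, where $Q_0$ is $Q$ at $\omega=0$. Since
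\[
-\int_{\Sigma_\tau}Q_0\psi\;\overline{Z(\Delta Z\psi)}=\int\Delta\langle Q_0Z\psi,Z\psi\rangle\,dr\ge0,
\]
$\Delta Z^2\psi$ is bounded as well. By \eqref{beta}, $\|AF\|\lesssim\|\Delta ZF\|+\|\partial_tF\|+\|\partial_\varphi F\|$. Hence $S(\sigma_L)\le C_\psi/L$.
\end{proof}

\subsection{Completing the proof of Theorem 1}

Let $\mathcal R$ be the right hand side of the inequality to be proved, with $C=1$. We choose a cut-off $\chi$ which rises on an interval $I_1\subset[0,T]$, equals $\chi_+$ for $\ts\ge T$, and satisfies
\begin{equation}\label{same}
\G(\chi\psi)=\G(\chi_+\psi)\qquad\text{on }D(T,\infty).
\end{equation}
We also choose $\Phi_1\in C_c^\infty(\M)$, equal to $\psi$ on $D(I_1)$, with
\begin{equation}\label{data}
\iint_{D(I_1)}\E(\G\Phi_1,\Phi_1)+\|\partial\Phi_1\|^2\lesssim T^2\mathcal R .
\end{equation}

\emph{For part} (a), take
\[
\chi=\eta\Big(\frac{\ts-3/2}{T-2}\Big)\chi_+,\qquad I_1=[\tfrac32,T],\qquad
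\Phi_1=\eta\big(4(\ts-1)\big)\,\eta\big(4(T+1-\ts)\big)\,\psi .
\]
We have $\chi=\chi_+$ for $\ts\ge T-\frac12$, and $\chi_-=1$ on $[1,T+1]$. As $\Gl$ has range $\frac14$ in time, \eqref{same} holds, and $\G\Phi_1=\G_{\chi_-}\psi$ on $D(I_1)$. By \eqref{bdd}, $\|\partial\Phi_1\|^2\lesssim TE(0)$. This gives \eqref{data}.

\emph{For part} (b), we may assume by part (a) that $\psi$ has no axisymmetric part. Take $\chi=\chi_+$, $I_1=[0,T]$ and $\Phi_1=\chi_-\psi$. Then
\[
\|\partial\Phi_1\|^2\lesssim TE(0)+\int_{-\tilde T}^0E(s)\,ds .
\]
This is the only source of \eqref{tail}. If $T\ge4$, then $\chi_-=1$ on $I_1$, and \eqref{data} follows.

If $3\le T<4$, we only have $\chi_-\ge\eta(2/3)>0$ on $I_1$, but this suffices. Dividing $\G_{\chi_-}\psi$ by $\chi_-$ costs only $\|\partial\Phi_1\|$, so \eqref{data} still holds. The proof of Lemma~\ref{lem:ramp} also applies with $\Phi=\Phi_1$, because $\sigma X\psi$ equals $(\sigma/\chi_-)X\Phi_1$ plus a term of order zero in $\psi$.

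\smallskip
In both cases write $\chi'=\sigma_1+\sigma_2$, with $\sigma_1$ supported in $I_1$ and $\sigma_2$ in $[T^2-T,T^2]$. Lemma~\ref{lem:ramp} and \eqref{data} give $S(\sigma_1)\lesssim\mathcal R$.

For $L\ge T^2$, let $\chi_L$ equal $\chi$ for $\ts\le T$ and $\eta(2-\ts/L)$ for $\ts\ge T$. Then $\chi_L'=\sigma_1+\sigma_L$. By Theorem~\ref{thm:mor} and \eqref{bdd},
\[
\mathfrak M[\chi_L\psi]^2+\mathfrak M[\chi\psi]^2\lesssim E(0).
\]
So Proposition~\ref{prop:st} and Lemma~\ref{lem:far} give
\begin{equation}\label{long}
\limsup_{L\to\infty}\N[\chi_L\psi]^2\lesssim\mathcal R .
\end{equation}
In particular $\int_T^\infty E(s)\,ds\lesssim\mathcal R$.

Next apply Lemma~\ref{lem:ramp} to $\sigma_2$, with $\Phi=\chi_L\psi$. By \eqref{long}, $S(\sigma_2)\lesssim\mathcal R$. Proposition~\ref{prop:st} now gives $\N[\chi\psi]^2\lesssim\mathcal R$. By \eqref{same}, $\G_{\chi_+}\psi=\chi_+\G(\chi\psi)$ on $D(T,\infty)$, and multiplication by $\chi_+$ costs only a constant. This bounds the remaining terms of \eqref{main}. \qed

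\section{Proof of Corollary 1.1}

Let $T\ge4$, $t_j=j\tilde T$ and $\chi_j=\chi_{\rm data}(\ts-t_j)$. For $j\ge1$ put
\[
y_j=\iint_{D(t_j,t_j+T)}\E(\G_{\chi_{j-1}}\psi,\psi),\qquad b_j=E(t_{j-1})+T^{-2}y_j .
\]
When $\mu=0$, these are unchanged by adding a constant to $\psi$, since $\chi_{j-1}=1$ on the slab and $\G$ acts on axisymmetric functions as a vector field. So we may apply Theorem 1 with $\tau_1=t_j$.

By boundedness of the energy, the right hand side, including \eqref{tail}, is $O(b_j)$. The left hand side controls $y_{j+1}$ and $\int_{t_j+T}^{t_{j+1}}E\gtrsim T^2E(t_{j+1})$. Hence
\[
b_2\lesssim b_1,\qquad b_{j+2}\le CT^{-2}(b_j+b_{j+1}),
\]
with $C$ independent of $T$. If $T^2\ge8C$, then $b_j\lesssim2^{-j}b_1$. Boundedness of the energy between consecutive times $t_j$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{DRS} M.~Dafermos, I.~Rodnianski and Y.~Shlapentokh-Rothman, \emph{Decay for solutions of the wave equation on Kerr exterior spacetimes III: The full subextremal case $|a|<M$}, Ann. of Math. \textbf{183} (2016), 787--913.

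\bibitem{Dy} S.~Dyatlov, \emph{Spectral gaps for normally hyperbolic trapping}, arXiv:1403.6401.

\bibitem{H} P.~Hintz, \emph{Mode stability for the Klein--Gordon equation on subextremal Kerr--de~Sitter spacetimes}, arXiv:2608.25868.

\bibitem{HV} P.~Hintz and A.~Vasy, \emph{Non-trapping estimates near normally hyperbolic trapping}, arXiv:1311.7197.

\bibitem{HK1} G.~Holzegel and C.~Kauffman, \emph{A note on the wave equation on black hole spacetimes with small non-decaying first order terms}, arXiv:2005.13644.

\bibitem{HK2} G.~Holzegel and C.~Kauffman, \emph{The wave equation on subextremal Kerr spacetimes with small non-decaying first order terms}, arXiv:2302.06387.

\bibitem{HMV} G.~Holzegel, G.~Mavrogiannis and R.~Velozo Ruiz, \emph{A note on integrated local energy decay estimates for spherically symmetric black hole spacetimes}, arXiv:2403.02533.

\bibitem{M0} G.~Mavrogiannis, \emph{Morawetz estimates without relative degeneration and exponential decay on Schwarzschild--de~Sitter spacetimes}, Ann. Henri Poincar\'e \textbf{24} (2023).

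\bibitem{M1} G.~Mavrogiannis, \emph{Boundedness and Morawetz estimates on subextremal Kerr--de~Sitter}, arXiv:2503.22077.

\bibitem{M2} G.~Mavrogiannis, \emph{Relatively non-degenerate integrated decay estimates on subextremal Kerr--de~Sitter}, arXiv:2503.22090.

\bibitem{PV} O.~Petersen and A.~Vasy, \emph{Wave equations in the Kerr--de~Sitter spacetime: The full subextremal range}, J. Eur. Math. Soc. \textbf{27} (2025).

\end{thebibliography}

\end{document}
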